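\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Q}[thm]{Question}
\newenvironment{pf}{\par\noindent\textit{Proof:}}{\hfill$\Box$\par\medskip}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Perf}{\underline{\mathsf{Perf}}}
\newcommand{\Ass}{\underline{Ass}}
\newcommand{\Iso}{\underline{Iso}}
\newcommand{\Str}{\underline{Str}}
\newcommand{\Aut}{\underline{Aut}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\textbf{Moduli of ring spectra\\ and the adjoint functor theorem}}
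\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of To\"en and Vezzosi that the stack of
associative ring structures on a perfect spectrum is geometric, for every
subcanonical model topology. One application of the adjoint functor theorem
produces both the atlas and the group acting on it. We also prove that the
moduli functor needs no stackification when covering families have countable
refinements, by showing that such a subcanonical topology always has effective
descent for modules.
\end{abstract}

\textsf{MSC-class:} 55P43; 14A20; 18F10.

\tableofcontents

\section{Introduction}

The multiplication tables of $n$-dimensional associative algebras form an
affine scheme, whose quotient by $GL_n$ is an Artin stack. To\"en and Vezzosi
carried this picture over to ring spectra. Given a perfect spectrum $M$ and a
subcanonical model topology $\tau$, they consider the functor $\Ass_M$ of
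associative algebras whose underlying module is $\tau$-locally equivalent to
$M$. Their main theorem \cite[Thm.~4.2.1(2)]{TV} says that it defines a
geometric $\mathbf S$-stack. We give a simpler proof in the same generality
(see Theorem \ref{main}).

We keep their presentation of the stack as a quotient of a space $X$ of algebra
structures by $\Aut(M)$. The work lies in showing that these two objects are
affine. In \cite{TV}, the ring of functions on $\Aut(M)$ is built by a
Bousfield localization of commutative algebras. The object $X$ is identified
with a space of maps of operads by a theorem of Rezk \cite{Re}, and the
associative operad is then resolved by free operads. The later treatments known
to us also go through mapping spaces of operads or props
(\cite[\S 2.2.6.2, \S 2.3.3.2]{HAGII}, \cite{Mu}, \cite{Ya}). The closest is
that of Muro, who first extends Rezk's theorem to general monoidal model
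categories, and deduces that forgetting an algebra structure on a perfect
module is an affine morphism \cite[Thm.~5.19]{Mu}.

No description of these spaces is actually needed. The functor sending a ring
to its category of perfect modules commutes with limits and filtered colimits
\emph{up to a fully faithful monoidal functor}. Such a functor changes neither
the automorphisms of an object nor the algebra structures on it. Hence
$\Aut(M)$ and $X$ are both affine by the adjoint functor theorem
(Lemma \ref{key}), and the required groupoid is the \v Cech nerve of
$X\to\Ass_M$. This argument does not use Section \ref{sec:descent}.

The statement in \cite{TV} has another part, namely that $\Ass_M$ satisfies
hyperdescent before stackification \cite[Thm.~4.2.1(1)]{TV}. Neither this nor
the corresponding assertion for perfect modules \cite[Thm.~3.2.1]{TV} is proved
there. In \cite[Assumption~1.3.2.2]{HAGII}, and hence in \cite{Mu}, the
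topology is assumed to be quasi-compact and descent for modules is an axiom. In
Section \ref{sec:descent} we deduce this descent from subcanonicity, provided
that covering families have countable refinements. This condition holds for
all quasi-compact topologies, among them the Zariski, \'etale, thh-\'etale and
standard topologies of \cite{TV}. \emph{For topologies without countable
refinements we fall short of the printed statement: we prove geometricity, but
we only reduce hyperdescent for $\Ass_M$ to hyperdescent for perfect modules.}

The descent argument has several sources. For a morphism of ordinary rings the
result is Olivier's theorem on pure descent \cite{Ol}; see
\cite[\S\S 2--3]{AF}, where trivial extensions are used as in our
Lemma \ref{ff}. Lemma \ref{pure} adapts the use of direct sums in Emmanouil's
characterization of Mittag-Leffler towers \cite{Em}. For a single morphism its
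conclusion is what is called weak phantom descendability, and Mao and Mondal
have shown that this implies descent, extending a result they attribute to
Burklund \cite[Thm.~5.30, Ex.~5.31]{MM}. We include a direct proof of the
implication we need, using pro-constant towers as in Mathew's work
\cite[\S 3]{Ma}.

\bigskip

\noindent\textbf{Notations.}
We work with $\infty$-categories, so limits, colimits and smash products are
derived. The sphere spectrum is $S$, and \emph{ring} means commutative
$S$-algebra. Algebras are commutative unless called associative. For a ring $A$
we write $\cP(A)\subset\Mod(A)$ for the perfect, or equivalently dualizable,
modules, $DP$ for the dual of $P$, and $P_B$ for $P\wedge_AB$. The space of
objects of $\cC$ is $\cC^{\simeq}$, and $\Alg(\cC)$ is the $\infty$-category of
unital associative algebras in $\cC$. The model categories of rings, modules
and associative algebras used in \cite{TV} present these $\infty$-categories
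\cite[\S\S 4.1.8, 4.3.3, 4.5.4]{HA}, and the nerve of the weak equivalences
presents the space of objects.

We use the following general facts.
\begin{itemize}
\item[(A)] A functor from a presentable $\infty$-category to spaces is
corepresentable if and only if it preserves limits and, for some regular
cardinal $\kappa$, $\kappa$-filtered colimits \cite[Prop.~5.5.2.7]{HTT}.
\item[(B)] Small symmetric monoidal $\infty$-categories form a presentable
$\infty$-category, whose limits and filtered colimits are computed on
underlying $\infty$-categories \cite[\S\S 3.2.2--3.2.3]{HA}. The functor
$\cC\mapsto\Alg(\cC)^{\simeq}$ on it is corepresentable
\cite[Prop.~2.2.4.9]{HA}, so it preserves limits and $\kappa$-filtered colimits
for some $\kappa$.
\item[(C)] An object in a limit of symmetric monoidal $\infty$-categories is
dualizable if and only if its components are \cite[Prop.~4.6.1.11]{HA}.
\end{itemize}

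\section{Affine and geometric $\mathbf S$-stacks}

In this section we recall the definitions and prove the representability lemma
on which the rest depends.

\subsection{Stacks over the sphere spectrum}

A \emph{prestack} is a functor from rings to spaces (in a larger universe). It
is \emph{affine} if it has the form $\Spec A=\Map(A,-)$. We identify prestacks
over $\Spec K$ with functors on $K$-algebras. A morphism of prestacks is
\emph{affine} if its base change to any affine prestack is affine.

A model topology $\tau$ gives a Grothendieck topology on the opposite of the
$\infty$-category of rings, and an \emph{$\mathbf S$-stack}, or simply a stack,
is a prestack with descent for $\tau$-hypercovers. The inclusion of stacks has
a left adjoint $a$ with the following properties \cite[\S 4]{HAGI}.
\begin{itemize}
\item[(S1)] It preserves finite limits.
\item[(S2)] It inverts the inclusion of a subobject $U\subset F$ if and only if
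every point of every $F(A)$ lies in $U$ on the members of some covering family
of $A$.
\end{itemize}
The topology is \emph{subcanonical} if affine prestacks are stacks. We say that
it is \emph{of countable type} if every covering family is refined by a finite
or countable one.

A morphism $A\to B$ is \emph{finitely presented} if the functor $\Map_A(B,-)$
on $A$-algebras preserves filtered colimits. It is \emph{\'etale} if in
addition its cotangent complex vanishes, that is, if every trivial extension
$B\oplus N\to B$ has a contractible space of $A$-algebra sections. It is
\emph{perfect} if $B$ is the free $A$-algebra on $A\wedge P$ for a perfect
$S$-module $P$. The only smooth morphisms we shall meet are the basic ones:
finitely presented morphisms that factor as a perfect morphism followed by an
\'etale one.\footnote{Smoothness is meant as it is used in
\cite[\S 3.3, Lemma~4.1.2]{TV}, where it includes perfect and \'etale morphisms
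and is stable under composition. For this, the charts in
\cite[Def.~3.3.1]{TV} must be allowed to be \'etale over a perfect algebra.}

\begin{df}[{\cite[Def.~3.3.2]{TV}}]\label{geom}
A stack is \emph{geometric} if it is the colimit, in stacks, of a Segal
groupoid $X_\bullet$ with $X_0$ and $X_1$ affine and $d_0:X_1\to X_0$ smooth.
\end{df}

\subsection{Isomorphisms and algebra structures}

Consider the prestacks
\[
\Perf(A)=\cP(A)^{\simeq},\qquad \Ass(A)=\Alg(\cP(A))^{\simeq}.
\]
Let $P$ and $Q$ be perfect modules over a ring $K$. For a $K$-algebra $A$, let
$\Iso(P,Q)(A)$ be the space of equivalences $P_A\to Q_A$. Let $\Str(P)(A)$ be
the space of associative algebra structures on $P_A$, meaning the fibre of
$\Ass(A)\to\Perf(A)$ over $P_A$.

\begin{lem}\label{key}
The functors $\Iso(P,Q)$ and $\Str(P)$ are corepresented by $K$-algebras, the
first by a finitely presented one. In particular the diagonal of $\Perf$ and
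the forgetful morphism $\Ass\to\Perf$ are affine.
\end{lem}

\begin{pf}
The space of $A$-linear maps
\begin{equation}\label{maps}
\Map_{\cP(A)}(P_A,Q_A)\simeq\Omega^\infty(DP\wedge_KQ\wedge_KA)
\end{equation}
commutes with limits and filtered colimits in $A$, because $DP\wedge_KQ$ is
dualizable. This holds for all $K$, $P$ and $Q$. Mapping spaces in a limit or a
filtered colimit of $\infty$-categories are computed termwise. So the symmetric
monoidal functors
\begin{equation}\label{compare}
\cP(\lim_iA_i)\longrightarrow\lim_i\cP(A_i),\qquad
\colim_i\cP(A_i)\longrightarrow\cP(\colim_iA_i)
\end{equation}
are fully faithful, the first for any small diagram of rings and the second for
any filtered one.

Now let $\cC$ be a small symmetric monoidal $\infty$-category with objects $x$
and $y$, and consider the two spaces
\[
\{x\}\times_{\cC^{\simeq}}\{y\}\qquad\text{and}\qquad
\{x\}\times_{\cC^{\simeq}}\Alg(\cC)^{\simeq}.
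\]
As a functor of $(\cC,x,y)$, the first preserves limits and filtered colimits.
By (B), the second preserves limits and $\kappa$-filtered colimits. A fully
faithful symmetric monoidal functor induces an equivalence on each. For the
second space, this is because an associative algebra in a full monoidal
subcategory is just an associative algebra whose underlying object lies in that
subcategory.

Applying this to (\ref{compare}), we find that $\Iso(P,Q)$ preserves limits and
filtered colimits, and that $\Str(P)$ preserves limits and $\kappa$-filtered
colimits. We conclude by (A).
\end{pf}

\section{Descent in a subcanonical topology}\label{sec:descent}

Throughout this section $\tau$ is subcanonical. We show that if it is of
countable type then modules can be glued, and $\Perf$ is a stack.

\subsection{Gluing modules}

Fix a covering family $\{A\to B_i\}_{i\in I}$, and let $R\subset\Spec A$ be the
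sieve it generates. In this subsection smash products are taken over $A$. Let
$J$ be the category of sequences $\sigma=(i_0,\dots,i_p)$ in $I$, with
$p\geq0$, whose morphisms are the monotone maps of index sets that preserve the
entries. Put $B_\sigma=B_{i_0}\wedge\dots\wedge B_{i_p}$. As $R$ is the
realization of the \v Cech nerve of $\coprod\Spec B_i\to\Spec A$, we have
$R\simeq\colim_\sigma\Spec B_\sigma$ in prestacks. The $\infty$-category of
descent data is therefore
\[
\cD=\lim_{\Spec B\to R}\Mod(B)\simeq\lim_{\sigma\in J}\Mod(B_\sigma).
\]
We write $P_B$ for the component of $P\in\cD$ at $B$.

\begin{lem}\label{ff}
For every $A$-module $N$ we have $N\simeq\lim_\sigma N\wedge B_\sigma$. Hence
$\Mod(A)\to\cD$ is fully faithful.
\end{lem}

\begin{pf}
Let $C=A\oplus N$ be the trivial extension. The family $\{C\to C\wedge B_i\}$
is a covering and affine prestacks are stacks, so
$C\simeq\lim_\sigma C\wedge B_\sigma$ as rings, hence as $A$-modules. The first
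claim follows because $N$ is a retract of $C$. The second follows by mapping
another $A$-module into both sides.
\end{pf}

For the rest of this subsection suppose that $I$ is countable. The nerve of $J$
is then the union of finite simplicial subsets $J_0\subset J_1\subset\cdots$.
Put $T_m=\lim_{\sigma\in J_m}B_\sigma$. Finite limits commute with smash
products, so Lemma \ref{ff} becomes
\begin{equation}\label{complete}
N\simeq\lim_m N\wedge T_m .
\end{equation}

\begin{lem}\label{pure}
There is an $n$ such that $\pi_*N\to\pi_*(N\wedge T_n)$ is injective for all
$A$-modules $N$.
\end{lem}

\begin{pf}
Otherwise we can choose, for each $n$, a module $N_n$ and a nonzero
$x_n\in\pi_0N_n$ that vanishes in $N_n\wedge T_n$. Put $N=\bigoplus_nN_n$. We
shall form the infinite sum of the $x_n$ in $\pi_0N$.

Let $E^n$ be the tower of spectra obtained from the constant tower $S$ by
coning off the levels $m\leq n$. It is $0$ in those levels and $S$ in the
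others. A nullhomotopy of $x_n$ in level $n$ factors the map of towers
$x_n:S\to\{N_n\wedge T_m\}_m$ through $E^n$. In each level only finitely many
$E^n$ are nonzero, so we obtain a map of towers
\[
S\longrightarrow\prod_nE^n\simeq\bigoplus_nE^n\longrightarrow\{N\wedge T_m\}_m .
\]
By (\ref{complete}) this is an element of $\pi_0N=\bigoplus_n\pi_0N_n$, and its
$n$-th component is $x_n\neq0$ for every $n$. This is absurd.
\end{pf}

\begin{prop}\label{modules}
For a countable covering family, the functors $\Mod(A)\to\cD$ and
$\cP(A)\to\lim_\sigma\cP(B_\sigma)$ are equivalences.
\end{prop}

\begin{pf}
By (C) it is enough to treat the first functor. It is fully faithful, and has
the right adjoint $\Gamma P=\lim_\sigma P_{B_\sigma}$. So we must show that the
counit $\Gamma P\wedge B\to P_B$ is an equivalence for $P\in\cD$ and
$B=B_\rho$, $\rho\in J$. Put
\[
\Gamma_m=\lim_{\sigma\in J_m}P_{B_\sigma},\qquad
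\Phi(N)=\lim_m\,(\Gamma_m\wedge N).
\]
Then $\Phi$ is an exact functor on $A$-modules, and $\Phi(A)=\Gamma P$.

\smallskip
\emph{Step 1: the tower $\{\Gamma_m\wedge B\}$ is pro-constant with value
$P_B$.} The sieve $R$ pulls back to all of $\Spec B$, so
$\Spec B\simeq\colim_\sigma\Spec(B_\sigma\wedge B)$ in prestacks. By the Yoneda
lemma, every functor $H$ on $B$-algebras therefore satisfies
$H(B)\simeq\lim_\sigma H(B_\sigma\wedge B)$. Take $H(C)=P_C$, regarded as an
object of $\mathrm{Pro}(\Mod(A))$. Since
$P_{B_\sigma\wedge B}\simeq P_{B_\sigma}\wedge B$, we get a pro-equivalence
$P_B\to\{\Gamma_m\wedge B\}$. Projection to the vertex $\rho$ followed by the
action $P_B\wedge B\to P_B$ is a left inverse to it, hence an inverse. This
identifies the counit with the canonical map $\Phi(A)\wedge B\to\Phi(B)$.

\smallskip
\emph{Step 2: $\Phi$ preserves direct sums.} Let $T=T_n$ be as in
Lemma \ref{pure}. It is a finite limit of modules $B_\rho$, so
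$\{\Gamma_m\wedge T\}$ is pro-constant by Step 1. Hence, for every $N$, the
tower $\{\Gamma_m\wedge N\wedge T\}$ is pro-constant with value
$\Phi(T)\wedge N$.

Let $T'$ be the cofibre of $A\to T$. For any module $Y$, Lemma \ref{pure}
applied to $Y$ and to $Y\wedge T'$ gives a natural exact sequence
\[
0\longrightarrow\pi_kY\longrightarrow\pi_k(Y\wedge T)\longrightarrow
\pi_k(Y\wedge T'\wedge T).
\]
Taking $Y=\Gamma_m\wedge N$ exhibits $\{\pi_k(\Gamma_m\wedge N)\}_m$ as the
kernel of a map between pro-constant towers of abelian groups. This tower is
therefore pro-constant, and its $\lim^1$ vanishes. By the Milnor sequence,
\[
\pi_k\Phi(N)\cong\ker\big(\pi_k(\Phi(T)\wedge N)\longrightarrow
\pi_k(\Phi(T)\wedge N\wedge T')\big)
\]
naturally in $N$. The right-hand side preserves direct sums.

\smallskip
Thus $\Phi(A)\wedge N\to\Phi(N)$ is a map between exact functors that preserve
direct sums. It is an equivalence for $N=A$, hence for all $N$, and in
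particular for $N=B$.
\end{pf}

\subsection{Hyperdescent for perfect modules}

The following observation lets us pass from covers to hypercovers without
examining the latter.

\begin{lem}\label{cart}
If $F\to F'$ is an affine morphism of prestacks, then
$F\simeq aF\times_{aF'}F'$.
\end{lem}

\begin{pf}
It suffices to check this after base change along each $\Spec A\to F'$. Both
$\Spec A$ and $Y=F\times_{F'}\Spec A$ are affine, hence stacks. So (S1) gives
$Y\simeq aY\simeq aF\times_{aF'}\Spec A$.
\end{pf}

\begin{cor}\label{perf}
If $\tau$ is subcanonical and of countable type, then $\Perf$ is a stack.
\end{cor}

\begin{pf}
The diagonal of $\Perf$ is affine by Lemma \ref{key}, so Lemma \ref{cart} gives
$\Perf\simeq\Perf\times_{a\Perf}\Perf$. In other words, $\Perf$ is a subobject
of $a\Perf$. Let $\xi\in(a\Perf)(A)$. By (S2), the restriction of $\xi$ to the
sieve $R$ of some countable covering family factors through $\Perf$. By
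Proposition \ref{modules}, this map $R\to\Perf$ extends to a point
$P\in\Perf(A)$. The points $P$ and $\xi$ of the stack $a\Perf$ agree on $R$, so
they are equivalent.
\end{pf}

\section{The moduli stack of associative algebras}

Fix a perfect $S$-module $M$. We check that its automorphism group is smooth,
and then prove the theorem.

\subsection{The group $\Aut(M)$}

By Lemma \ref{key}, the prestack $G=\Aut(M)=\Iso(M,M)$ is affine.

\begin{lem}\label{smooth}
For every ring $A$, the projection $\Spec A\times G\to\Spec A$ is smooth.
\end{lem}

\begin{pf}
By Lemma \ref{key}, $\Spec A\times G=\Iso(M_A,M_A)$ is $\Spec C$ for a finitely
presented $A$-algebra $C$. By (\ref{maps}), the functor of all endomorphisms of
$M_A$ is $\Spec B$, where $B$ is the free $A$-algebra on $A\wedge M\wedge DM$.
The morphism $A\to B$ is perfect and finitely presented.

For a $B$-algebra $E$, the space $\Map_B(C,E)$ is a fibre of
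$\Map_A(C,E)\to\Map_A(B,E)$, so it commutes with filtered colimits in $E$. It
is empty or contractible, because the automorphisms form a union of components
of the endomorphisms. In particular $C\oplus N\to C$ has a contractible space
of $B$-algebra sections for every $C$-module $N$. Thus $B\to C$ is \'etale.
\end{pf}

\subsection{Geometricity and descent}

Let $\Ass_M(A)\subset\Alg(\Mod(A))^{\simeq}$ be the space of associative
$A$-algebras whose underlying module $N$ satisfies $N_{B_i}\simeq M_{B_i}$ on
the members of some covering family $\{A\to B_i\}$. The object that $\Ass_M$
defines in the homotopy category of $\mathbf S$-stacks is $a\Ass_M$.

\begin{thm}\label{main}
Let $\tau$ be any subcanonical model topology and $M$ a perfect $S$-module.
\begin{enumerate}
\item[(i)] The $\mathbf S$-stack $a\Ass_M$ is geometric.
\item[(ii)] If $\tau$ is of countable type, or more generally if $\Perf$ is a
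stack, then $\Ass_M$ is already an $\mathbf S$-stack.
\end{enumerate}
\end{thm}

\begin{pf}
(i) By Lemma \ref{key}, the prestack
\[
X=\Str(M)=\Ass\times_{\Perf}\Spec S
\]
is affine. Let $X_\bullet$ be the \v Cech nerve of the projection $X\to\Ass$.
Like every \v Cech nerve, it is a Segal groupoid. The morphism $X\to\Perf$ is
constant with value $M$, so
\[
X_1=X\times_{\Ass}X\simeq X\times_{\Perf}\Spec S\simeq X\times G,
\]
and we may order the two factors so that $d_0$ is the projection to $X$. Thus
$d_0$ is smooth by Lemma \ref{smooth}. Each $X_n\simeq X\times G^n$ is affine,
and hence a stack.

The realization of the \v Cech nerve of a map of spaces is the union of the
components in its image. So the colimit of $X_\bullet$ in prestacks is the
prestack $U$ of associative $A$-algebras whose underlying module is equivalent
to $M_A$, and its colimit in stacks is $aU$. By the definition of $\Ass_M$ and
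(S2), the inclusion $U\subset\Ass_M$ induces $aU\simeq a\Ass_M$.

(ii) By Corollary \ref{perf} we may assume that $\Perf$ is a stack. The
morphism $\Ass\to\Perf$ is affine, so Lemma \ref{cart} gives
$\Ass\simeq a\Ass\times_{a\Perf}\Perf\simeq a\Ass$. Thus $\Ass$ is a stack.

A module $N$ that is locally equivalent to $M$ defines a descent datum of
perfect modules. This datum comes from a perfect $A$-module, which is
equivalent to $N$ by Lemma \ref{ff}. Hence $\Ass_M\subset\Ass$, and (S1) gives
$\Ass_M\subset a\Ass_M\subset\Ass$. By (S2), a point of $a\Ass_M$ lies locally
in $\Ass_M$. Since covering families compose, it lies in $\Ass_M$.
\end{pf}

\begin{rmk}
\emph{Only the properties (S1) and (S2) of the localization $a$ were used. The
theorem therefore also holds for \v Cech stacks and \v Cech-subcanonical
topologies. Moreover, (B) holds for algebras over any small one-coloured
$\infty$-operad, so the same proof applies to $E_n$- and $E_\infty$-structures
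on $M$.}
\end{rmk}

Countability served only to write the \v Cech limit as the limit of a tower. A
positive answer to the following question would remove the hypothesis from
Theorem \ref{main}(ii).

\begin{Q}
Is $\cP(A)\to\lim_\sigma\cP(B_\sigma)$ essentially surjective for every
covering family in a subcanonical model topology, even one with no countable
refinement?
\end{Q}

\end{document}
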